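\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\OO}{\mathscr O}
\newcommand{\G}{\mathscr G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\GG}{\mathbb G}
\newcommand{\ff}{\mathbf f}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
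\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Lifting points of local models for ramified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local models describe the \'etale-local structure of integral models of Shimura varieties with parahoric level. Topological flatness says that each point of the special fiber lifts over some finite extension of the base field, but it does not say over which. For the Weil restriction of a tamely ramified group along an arbitrary, possibly wild, extension $K/F$, we determine exactly which geometric points lift over a given extension $L$ of the reflex field. The answer is a combinatorial refinement of the admissible set. It depends on $L$ only through the ramification index, however $L$ is situated with respect to $K$, and it need not grow with that index. We also prove that all points lift once the ramification of $L$ over the reflex field exceeds a constant independent of $K$, of the cocharacter, and of the level.
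\end{abstract}
\maketitle

\section{Introduction}

An integral model of a Shimura variety should have no points in characteristic $p$ other than those coming from characteristic $0$. Pappas \cite{Pa} found that the models of Rapoport and Zink \cite{RZ} can have extra points when the group ramifies at $p$, and much of the theory of local models grew from the effort to identify the points that do lift. They are the points in the strata indexed by the \emph{admissible set}. G\"ortz \cite{Go} treated Weil restrictions of linear and symplectic groups. For odd ramified unitary groups, Smithling \cite{Sm} showed that the wedge and spin conditions of \cite{Pa,PR2} cut out exactly these strata. The general group-theoretic statement is due to Zhu \cite{Zh}, Pappas and Zhu \cite{PZ}, and Levin \cite{Le}. For recent progress on moduli descriptions, see Luo \cite{Lu} and Louren\c co, Richarz, Viehmann, and Wedhorn \cite{LRVW}.

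These results produce a lift over an unspecified extension. In arithmetic the field $L$ is usually given in advance, and one wants the image of the reduction map on $\OO_L$-points. Following a question of Haines and Stroh, Li \cite{Li1} proved for split groups that this map is surjective once $L$ is sufficiently ramified, and in \cite{Li2} found the optimal thresholds for the minuscule local models of $GL_n$ and $GSp_{2g}$. Our subject is ramified groups, for which we compute the image for every $L$.

To state the result, let $F$ be the completed maximal unramified extension of a $p$-adic field, with residue field $k$. Let $K/F$ be any extension of finite degree $d$, and let $G'$ be a connected reductive group over $K$ that splits over a tame extension with Galois group $\Gamma$. We make the usual assumption that $p \nmid \#\pi_1(G'_{\mathrm{der}})$. Put $G := \Res_{K/F} G'$. Let $\mu$ be a geometric conjugacy class of cocharacters of $G$, not necessarily minuscule, with reflex field $E$, and let $M$ be the Iwahori local model over $\OO_E$. Its special fiber is a union of Schubert cells $C_w$, indexed by elements of the Iwahori-Weyl group $\wt W = Y_\Gamma \rtimes W_0$. Here $Y$ is the absolute cocharacter lattice of $G'$. We write $Y_{\mathrm{sc}} \subset Y$ for the coroot lattice, $\bar\mu \in Y_\Gamma$ for the image of the dominant representative of $\mu$, and $t_\lambda \in \wt W$ for the translation attached to $\lambda \in Y_\Gamma$.

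Let $L/E$ be a finite extension and $e := [L:F]$, which is also the ramification index. Write $e/d = a_0/b$ in lowest terms, let $\Gamma_e \subset \Gamma$ be the subgroup of $a_0$th powers, and put
\[
   \Lambda_e := \bigl\{\, \lambda \in \bar\mu + b \cdot \im\bigl(Y_{\mathrm{sc}}^{\Gamma_e} \to Y_\Gamma\bigr) \bigm| \lambda \in \Conv(W_0\bar\mu) \text{ in } Y_\Gamma \otimes \RR \,\bigr\}.
\]
Fix a generic point $\xi$ of the base alcove (see \S\ref{ss:roots}). We call $w \in \wt W$ \emph{$e$-admissible} if there is a chain in the Bruhat order
\[
   w = w_0 < w_1 < \dots < w_l = t_\lambda, \qquad w_i = s_{\alpha_i} w_{i-1}, \quad \lambda \in \Lambda_e, \quad l \geq 0,
\]
with positive affine roots $\alpha_i$, and there are positive integers $n_i$ such that
\[
   \frac{n_1}{\alpha_1(\xi)} < \frac{n_2}{\alpha_2(\xi)} < \dots < \frac{n_l}{\alpha_l(\xi)} < \frac ed.
\]

\begin{mthm}
A point of $C_w(k)$ is the reduction of a point of $M(\OO_L)$ if and only if $w$ is $e$-admissible. At an arbitrary parahoric level, a point lifts over $\OO_L$ if and only if the double coset indexing its stratum contains an $e$-admissible element. In particular, the image of the reduction map depends on $L$ only through $e$.
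\end{mthm}

It follows that $e$-admissibility is independent of $\xi$. The last assertion is perhaps unexpected when $K/F$ is wild, since then even the number of factors of $K \otimes_F L$ is not determined by $e$. A second feature of ramified groups is that more ramification can hurt. For a Hilbert modular surface with Iwahori level at a ramified prime, all points lift when $e = 2$ or $e \geq 4$, but not when $e = 3$; see \eqref{st:hilbert}.

The criterion gives an explicit threshold for surjectivity, namely $d$ times a sum of labels on the affine Dynkin diagram \eqref{st:explicit}. That threshold grows with $K$. Our second result, proved in \eqref{st:uniform}, removes this dependence.

\begin{thm*}
There is a constant $e_0$, depending only on the root datum of $G'$ with its $\Gamma$-action, such that every point lifts over $\OO_L$ whenever $[L:E] \geq e_0$. The same constant works for all $K$, all $\mu$, and all parahoric levels.
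\end{thm*}

By Hensel's lemma, both theorems pass to any integral model related to one of our local models by a local model diagram, as in \cite{RZ,PZ,KP}; compare \cite[Lemma 2.1]{Li1}. Products of groups are treated one factor at a time. For $p \geq 5$ every adjoint group is the adjoint group of such a product. We do not treat wildly ramified absolutely simple groups, which occur only for $p = 2$, $3$, nor the finite residue fields allowed in \cite{Li1,Li2}. Our general thresholds are not optimal.

The proof of the Main Theorem regards an $L$-point of $M$ as a modification of a torsor on a $p$-adic disc, supported at the conjugates of a uniformizer of $K$. We shrink the disc, move through the apartment in the direction $\xi$ at the same time, and follow the reduction of the point. It jumps along root curves, and rationality over $L$ restricts the jumps to the times $n/\alpha(\xi)$. At time $e/d$ the support reaches the boundary of the disc. In the wild case its points still collide there modulo $p$. The key step is to avoid separating them: we descend along a possibly infinitesimal diagonalizable group, and use crossings of walls to show that the set of terminal positions is as large as it could be.

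Loop rotation on local models appears already in \cite{Zh}. Our chains are modeled on the paths of Littelmann \cite{Lit} and of Gaussent and Rousseau \cite{GR}. Dyer's reflection orders, which we use in \S\ref{ss:explicit}, were applied to admissible sets by He, Schremmer, and Yu \cite{HSY}.

The paper is organized as follows. In \S\ref{s:models} we review local models and place them in a family with a torus action. In \S\ref{s:rescale} we follow the reduction of a point up to time $e/d$, and in \S\ref{s:terminal} we analyze that time and prove the Main Theorem. Section \ref{s:bounds} contains the two thresholds, and \S\ref{s:examples} two examples.

\subsection*{Notation}
We keep the notation above and put $\OO := \OO_F$. We fix a uniformizer $\varpi$ of $K$, with Eisenstein polynomial $Q(u) \in \OO[u]$, and a uniformizer $\pi$ of $L$. Valuations are normalized by $\val \pi = 1$, so that the roots of $Q$ have valuation
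\[
   a := e/d.
\]
We put $r := \#\Gamma$ and write $\bmu_n$ for the group scheme of $n$th roots of unity.

\section{Local models}\label{s:models}

The first three subsections are review from \cite[\S\S2--6, 8]{PZ}, \cite{Le}, and \cite[\S8]{PR1}.

\subsection{Groups and affine roots}\label{ss:roots}
The group $G'$ is quasi-split and splits over $K(\varpi^{1/r})$. It is therefore given by a pinned split group $H$ over $\OO$, with maximal torus $T$ and $Y = X_*(T)$, and a pinned action of $\Gamma = \bmu_r(\OO)$ on $H$. Put $v^r = u$ and
\[
   \ul G := \bigl(\Res_{\OO[v^{\pm1}]/\OO[u^{\pm1}]} H\bigr)^\Gamma.
\]
We recover $G'$ by setting $u = \varpi$. The torus $T$ and the unipotent radicals $U^\pm$ of the pinned Borel subgroup and its opposite give subgroups $\ul T$ and $\ul U^\pm$ in the same way.

Let $S$ be the maximal split torus of the image of $\ul T$ in the adjoint group, and put $\TT := S \times \GG_m$. This torus acts on $\ul G(R[u^{\pm1}])$ for every $\OO$-algebra $R$: the first factor acts by conjugation, and the second by scaling $v$. Let $X := X^*(\TT)$, let $\epsilon \in X$ be the second projection, and let $\delta := r\epsilon$ be the weight of $u$. The \emph{affine roots} are the weights of $\TT$ on $\operatorname{Lie} \ul G$ that are nontrivial on $S$. They are affine functions on the apartment
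\[
   \{\, x \in X_*(\TT)_\RR \mid \delta(x) = 1 \,\}.
\]
We fix a base alcove, and hence the positive affine roots and the Bruhat order on $\wt W$. No two positive affine roots are proportional. A point $\xi$ of the base alcove is \emph{generic} if $\chi \mapsto \chi(\xi)$ is injective on $X$.

Let $\G$ be the smooth affine extension of $\ul G$ to $\OO[u]$, with connected fibers, that \cite[\S3]{PZ} attaches to the base alcove. Its coordinate ring consists of the functions on $\ul G$ that are regular on the Iwahori group scheme over $F[[u]]$. Hence the action of $\TT$ extends to $\G$.

For each affine root $\alpha$ we have a root homomorphism $x_\alpha \colon R \to \ul G(R[u^{\pm1}])$ with
\begin{equation}\label{eq:weight}
   \tau \cdot x_\alpha(c) = x_\alpha\bigl(\alpha(\tau)c\bigr), \quad \tau \in \TT(R).
\end{equation}
It takes values in $\G(R[u])$ when $\alpha$ is positive. We normalize $x_\alpha$ and $x_{-\alpha}$ to come from a homomorphism from $SL_2$.

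\subsection{Affine flag variety}
Let $\Fl$ be the affine flag variety of $\G$ over $k$, so that $\Fl(k) = \G\bigl(k((u))\bigr)/\G(k[[u]])$. We regard the elements of $\wt W$ as $\TT$-fixed points of $\Fl$. If $\lambda \in Y$ has image $\bar\lambda \in Y_\Gamma$, then $t_{\bar\lambda}$ is represented by $\Nm \lambda(v)$, where $\Nm$ is the norm for $\Gamma$. The Schubert cells $C_w$ partition $\Fl(k)$, and the map
\begin{equation}\label{eq:cell}
   (c_\alpha)_\alpha \longmapsto \prod_{\alpha > 0,\ s_\alpha w < w} x_\alpha(c_\alpha) \cdot w
\end{equation}
is, for a suitable order of the factors, a $\TT$-equivariant isomorphism from an affine space onto $C_w$. If $s_\alpha w < w$, then $x_\alpha(c)w$ tends to $s_\alpha w$ as $c \to \infty$.

\subsection{Local models}
Regard $\mathbb A^d_\OO$ as the space of monic polynomials $P = u^d + q_1u^{d-1} + \dots + q_d$. Let $\Gr \to \mathbb A^d_\OO$ be the functor whose $R$-points over $P$ are the $\G$-torsors on $\Spec R[u]$ with a trivialization over $R[u][1/P]$. The group $\G(R[u])$ acts on them by changing the trivialization.

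The fiber $\Gr_Q$ over $Q$ has special fiber $\Fl$, and its generic fiber is the affine Grassmannian of $G$. The \emph{local model} $M$ is the closure in $\Gr_Q \otimes \OO_E$ of the Schubert variety of $\mu$. It is projective, so that $M(\OO_L) = M(L)$, and this set is stable under $\G(L[u])$. The cells in its special fiber are indexed by
\[
   \Adm(\mu) := \{\, w \in \wt W \mid w \leq t_\lambda \text{ for some } \lambda \in W_0\bar\mu \,\}.
\]
The dominant representative of $\mu$ gives an $S$-fixed point $y_\mu \in M(E)$. Its translates under $W_0$ are also $E$-rational, and they reduce to the points $t_\lambda$ for $\lambda \in W_0\bar\mu$.

A facet $\ff$ of the base alcove gives in the same way a group scheme $\G_\ff$, a subgroup $W_\ff \subset \wt W$, and a local model $M_\ff$. The natural map $M \to M_\ff$ is an isomorphism on generic fibers.

\subsection{Equivariant coordinates}\label{ss:coords}
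The torus $\TT$ does not act on $\Gr_Q$, but it acts on $\Gr$, compatibly with its action on $\G(R[u])$. The coordinate $q_j$ has weight $-j\delta$.

The functor $\Gr$ is ind-proper over $\mathbb A^d_\OO$. For $d = 1$ this is proved in \cite[\S5]{PZ}. The general case follows as in \cite{Le}: after adjoining the roots of $P$, it receives a surjection from the space of chains of $d$ modifications at one point each.

Choose a faithful representation $V$ of $\G$, compatible with $\TT$ and free over $\OO[u]$ on a basis of $\TT$-eigenvectors. For instance, take the double dual of a finitely generated $X$-graded subcomodule of the coordinate ring of $\G$ that contains algebra generators. Pushing out along $V$ embeds $\Gr$ as a closed ind-subscheme in a space of lattices. For large $N$, the points whose lattice lies between $P^NV$ and $P^{-N}V$ form a closed subscheme $\Gr_N$ that contains $M$ and is stable under $\TT$ and $\G(R[u])$. Pl\"ucker coordinates give a $\TT$-equivariant closed immersion
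\begin{equation}\label{eq:plucker}
   \Gr_N \hookrightarrow \mathbb P^m_\OO \times \mathbb A^d_\OO,
\end{equation}
where $\TT$ scales the homogeneous coordinates by characters $\chi_0,\dots,\chi_m$.

\section{Rescaled reductions}\label{s:rescale}

\subsection{The points \texorpdfstring{$z(y,\omega)$}{z}}
Choose an algebraically closed valued extension $\Omega$ of $L$ with residue field $k$ and value group $\RR$. Since $\OO_\Omega^\times$ is divisible, the map $n \mapsto \pi^n$ extends to a homomorphism $\rho \mapsto \pi^\rho$ from $\RR$ to $\Omega^\times$ with $\val \pi^\rho = \rho$. For $\omega \in X_*(\TT)_\RR$, define $\pi^\omega \in \TT(\Omega)$ by $\chi(\pi^\omega) = \pi^{\chi(\omega)}$.

Let $y \in M(L)$ and suppose that $\delta(\omega) \leq a$. Then $\pi^\omega y$ lies over a polynomial in $\OO_\Omega[u]$, so by properness it has a reduction
\[
   z(y,\omega) \in \Gr_N(k).
\]
The usual reduction of $y$ is $z(y,0)$. If $\delta(\omega) < a$, then $z(y,\omega)$ lies over $u^d$, that is, in $\Fl(k)$. If $\delta(\omega) = a$, then, $Q$ being Eisenstein, it lies over
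\[
   P_0 := u^d - c_0
\]
for some $c_0 \in k^\times$ independent of $y$ and $\omega$. We put
\[
   Z(\omega) := \{\, z(y,\omega) \mid y \in M(L) \,\}
   \quad\text{and}\quad
   X_\omega := \{\, \chi \in X \mid \chi(\omega) \in \ZZ \,\}.
\]
Let $\DD_\omega \subset \TT_k$ be the diagonalizable subgroup scheme with character group $X/X_\omega$. It may be nonreduced, and its fixed points are always meant scheme-theoretically.

\begin{lem}\label{st:basic}
Let $y \in M(L)$ and $\delta(\omega) \leq a$.
\begin{enumerate}
\item The point $z(y,\omega)$ is fixed by $\DD_\omega$.
\item Let $\eta \in X_*(\TT)_\RR$, with $\delta(\eta) \leq 0$ if $\delta(\omega) = a$. For small $\varepsilon > 0$, the point $z(y,\omega + \varepsilon\eta)$ is the limit of the $\TT$-orbit of $z(y,\omega)$ in the direction $\eta$.
\item If $\alpha \in X_\omega$ is a positive affine root, then $Z(\omega)$ is stable under $x_\alpha(k)$.
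\end{enumerate}
\end{lem}

\begin{proof}
Let $y_i \in L$ be the homogeneous coordinates of $y$ in \eqref{eq:plucker}. The $i$th coordinate of $z(y,\omega)$ is nonzero exactly when $\val y_i + \chi_i(\omega)$ is minimal. Since $\val y_i \in \ZZ$, the weights of the nonzero coordinates are congruent modulo $X_\omega$. Likewise $q_j$ can be nonzero only if $j\delta \in X_\omega$. This proves (1). Passing to $\omega + \varepsilon\eta$ retains those nonzero coordinates for which $\chi_i(\eta)$ is least, and it kills the $q_j$ if $\delta(\eta) < 0$. This is the limit in (2). For (3), let $c \in \OO$. Then $x_\alpha(c\pi^{-\alpha(\omega)}) \in \G(L[u])$, and by \eqref{eq:weight},
\[
   \pi^\omega \cdot x_\alpha\bigl(c\pi^{-\alpha(\omega)}\bigr)y = x_\alpha(c) \cdot \pi^\omega y. \qedhere
\]
\end{proof}

\subsection{Folding}
We now take $\omega = \rho\xi$ with $0 \leq \rho \leq a$. For each $y$, the point $z(y,\rho\xi)$ is locally constant in $\rho \in (0,a)$ away from the values at which $\rho(\chi_i - \chi_j)(\xi) \in \ZZ$ for some $\chi_i \neq \chi_j$. This finite set of values does not depend on $y$. We may therefore write $\Sigma_\rho^\pm$ for the set $Z\bigl((\rho \pm \varepsilon)\xi\bigr)$ with $\varepsilon > 0$ small. It consists of $\TT$-fixed points, so it is a subset of $\wt W$ by \eqref{eq:cell}.

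For $\rho > 0$ the group $X_{\rho\xi}$ has rank at most $1$, because $\xi$ is generic. Hence it contains at most one positive affine root.

\begin{prop}\label{st:fold}
Let $0 < \rho < a$. If there is a positive affine root $\alpha$ with $\rho\alpha(\xi) \in \ZZ$, then
\[
   \Sigma_\rho^- = \Sigma_\rho^+ \cup \{\, s_\alpha w \mid w \in \Sigma_\rho^+,\ s_\alpha w < w \,\}.
\]
Otherwise $\Sigma_\rho^- = \Sigma_\rho^+$. The image of $M(L)$ in $\Fl(k)$ is the union of the $C_w(k)$ for $w \in \Sigma_0^+$.
\end{prop}

\begin{proof}
Suppose that $z := z(y,\rho\xi)$ lies in $C_w$. All weights in \eqref{eq:cell} are positive at $\xi$, so the limit of $z$ in the direction $\xi$ is $w$. By \eqref{st:basic}(1), the coordinate $c_\beta$ of $z$ vanishes unless $\beta \in X_{\rho\xi}$. Hence either $z = w$, or else $\alpha$ exists, $s_\alpha w < w$, and $z = x_\alpha(c)w$ with $c \neq 0$. The limit in the direction $-\xi$ is $w$ in the first case and $s_\alpha w$ in the second. If $\alpha$ exists and $s_\alpha w < w$, then \eqref{st:basic}(3) shows that $x_\alpha(c)w \in Z(\rho\xi)$ for every $c \in k$, so that both cases occur. The first two assertions now follow from \eqref{st:basic}(2).

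In the same way, $Z(0)$ meets $C_w$ exactly when $w \in \Sigma_0^+$. Since $X_0 = X$, it is a union of cells by \eqref{st:basic}(3).
\end{proof}

To prove the Main Theorem, it remains to compute $\Sigma_a^-$.

\section{The terminal fiber}\label{s:terminal}

Throughout this section $\omega$ satisfies $\delta(\omega) = a$. Let $B$ be the completion of $k[u]$ along $P_0$, and let $B' := B[1/P_0]$. Since $u \in B^\times$, we have
\[
   Z(\omega) \subset \Gr_{P_0}(k) = \ul G(B')/\ul G(B).
\]

\subsection{Descent}\label{ss:descent}
Let $b_1 := br/\gcd(a_0,r)$ be the denominator of $a/r$, and let $q$ be the largest power of $p$ dividing $b$, or equivalently $b_1$. We have $X_\omega \cap \ZZ\epsilon = \ZZ b_1\epsilon$ and $X_\omega \cap \ZZ\delta = \ZZ b\delta$. Thus $\DD_\omega$ acts on the $v$-line through $\bmu_{b_1}$ and on the $u$-line through $\bmu_b$. Note that $\bmu_{b_1} \cap \Gamma = \Gamma_e$. The kernel $\DD_\omega'$ of $\DD_\omega \to \bmu_b$ is therefore contained in $S \times \Gamma_e$, and it surjects onto $\Gamma_e$.

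Let $B_0$ be the completion of $k[u^b]$ along $P_0$, and let $B_0' := B_0[1/P_0]$. Then $B_0$ is a finite product of power series rings over $k$, and $\Spec B \to \Spec B_0$ is a $\bmu_b$-torsor. Put $\Xi := \{\, x \in k \mid x^{rd} = c_0 \,\}$. For each closed point $o$ of $\Spec B_0$, choose $v_o \in \Xi$ above it.

On each factor of $B$, a choice of $r$th root of $u$ identifies $\ul G$ with $H$, and $\DD_\omega'$ acts through conjugation and pinned automorphisms. The identity component of the fixed group of $\DD_\omega'$ is reductive \cite[A.8.10, A.8.12]{CGP}. It contains a regular dominant cocharacter of $T$. Hence it has maximal torus $(T^{\Gamma_e})^\circ$ and opposite maximal unipotent subgroups $(U^\pm)^{\DD_\omega'}$. The action of $\DD_\omega/\DD_\omega' = \bmu_b$ is a descent datum on these groups. We obtain a reductive group scheme $H_\omega$ over $B_0$, necessarily split, with maximal torus $T_e$ and unipotent subgroups $U_\omega^\pm$. The torus $T_e$ is independent of $\omega$, since $S$ acts trivially on $\ul T$. The subgroup $H_\omega(B_0') \subset \ul G(B')$ is fixed by $\DD_\omega$.

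We identify $\ul T(B')/\ul T(B) \subset \Gr_{P_0}(k)$ with the group $\Div$ of $\Gamma$-equivariant maps $\lambda \colon \Xi \to Y$. Let $\Div_e \subset \Div$ be the subgroup $T_e(B_0')/T_e(B_0)$. The $v$-line has ramification index $q$ over each $o$. Hence $\Div_e$ consists of the $\lambda$ that are invariant under $\bmu_{b_1}(k)$ and divisible by $q$, and the elements $\lambda_o := \lambda(v_o)/q$ identify it with $\bigoplus_o Y^{\Gamma_e}$. For $\lambda \in \Div_e$ we put
\begin{equation}\label{eq:sum}
   \bar\lambda := \sum_{x \in \Xi/\Gamma} [\lambda(x)] = b\sum_o [\lambda_o] \in Y_\Gamma,
\end{equation}
where brackets denote classes in $Y_\Gamma$.

\subsection{Fixed points}
We shall use the filtration of $\ul U^\pm$ by the heights of absolute roots. Its graded pieces are vector groups. As $\DD_\omega$ is linearly reductive, their invariants are the graded pieces of the induced filtration of $U_\omega^\pm$.

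\begin{lem}\label{st:fixed}
Every $\DD_\omega$-fixed point of $\Gr_{P_0}(k)$ lies in $H_\omega(B_0')/H_\omega(B_0)$.
\end{lem}

\begin{proof}
By the Iwasawa decomposition, the point $z$ lies in $\ul U^+(B')\lambda$ for a unique $\lambda \in \Div$. Since $\lambda$ is a limit of $S$-translates of $z$, it too is fixed by $\DD_\omega$. For each character $\chi$ of $T$, the Cartier divisor $\sum_x \langle \chi,\lambda(x)\rangle\, x$ on the punctured $v$-line is then invariant under the group scheme $\bmu_{b_1}$. It therefore descends to the $v^{b_1}$-line. Hence $\lambda \in \Div_e$, and after translating by $T_e(B_0')$ we may assume that $\lambda = 0$.

Suppose that $z$ is represented in the $j$th step of the filtration of $\ul U^+(B')$, and let $\ul V_j$ be the $j$th graded piece. The class of $z$ in $\ul V_j(B')/\ul V_j(B)$ is $\DD_\omega$-invariant. Taking invariants is exact, so this class comes from the $j$th step of $U_\omega^+(B_0')$. Translating by the inverse of such an element moves $z$ into the next step. We conclude by induction.
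\end{proof}

\begin{lem}\label{st:orbits}
The set $Z(\omega)$ is a union of $H_\omega(B_0)$-orbits in $H_\omega(B_0')/H_\omega(B_0)$. If $X_\omega$ contains no affine root, then $H_\omega = T_e$.
\end{lem}

\begin{proof}
The invariants of $\DD_\omega$ in $\ul V_j(k[u^{\pm1}])$ are spanned by root vectors for affine roots in $X_\omega$, and likewise for $\ul U^-$. This gives the second assertion. Multiplication by a high power of $u^b$ makes any such root positive, and $u^b$ is a unit modulo $P_0$. Hence the vectors for the positive affine roots in $X_\omega$ already span a dense subspace of the invariants in $\ul V_j(B)$. It follows that the corresponding groups $x_\alpha(k)$ generate dense subgroups of $U_\omega^+(B_0)$ and $U_\omega^-(B_0)$.

These groups act on $\Gr_N(k)$ through finite jets. So $Z(\omega)$ is stable under $U_\omega^\pm(B_0)$ by \eqref{st:basic}(3). It lies in $H_\omega(B_0')/H_\omega(B_0)$ by \eqref{st:basic}(1) and \eqref{st:fixed}. Finally, $H_\omega(B_0)$ is the product of $T_e(B_0)$ and the normal subgroup generated by $U_\omega^\pm(B_0)$, and each of its orbits contains a point fixed by $T_e(B_0)$. Hence the normal subgroup has the same orbits.
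\end{proof}

\subsection{Crossing walls}
Call $\omega$ \emph{regular} if $X_\omega$ contains no affine root. There are finitely many affine roots modulo $\ZZ\delta$, and $\ZZ + \ZZ a$ is discrete. Hence the nonregular points form a locally finite union of hyperplanes in the affine space $\{\delta = a\}$.

We recall a standard fact \cite[Theorem 3.2]{MV}; see \cite[\S5.3]{Zh2} for arbitrary characteristic. In the affine Grassmannian of a split reductive group, the orbit of a cocharacter $\nu$ under the positive loop group meets the semi-infinite orbit of $\lambda$ if and only if $\lambda \preceq \nu$. This notation means that $\lambda$ is congruent to $\nu$ modulo coroots and lies in the convex hull of the Weyl orbit of $\nu$. The condition does not involve the Borel subgroup defining the semi-infinite orbits.

Fix an inner product on $Y_\RR$ invariant under $\Gamma$ and the absolute Weyl group $W$. By a \emph{simple sum} we mean the sum of a $\Gamma_e$-orbit of simple coroots of $H$. The simple sums form a basis of $Y_{\mathrm{sc}}^{\Gamma_e}$, and the reflections in them generate $W^{\Gamma_e} \supset W_0$.

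\begin{prop}\label{st:saturated}
The set $\Delta := Z(\omega)$ is the same for all regular $\omega$, and it is contained in $\Div_e$. It is stable under $W_0$. If $\lambda \in \Delta$ and $\beta$ is a simple sum with $(\lambda_o,\beta) > 0$, then replacing $\lambda_o$ by $\lambda_o - \beta$ gives another element of $\Delta$.
\end{prop}

\begin{proof}
For regular $\omega$ we have $Z(\omega) \subset \Div_e$ by \eqref{st:orbits}. These points are fixed by $S$. By \eqref{st:basic}(2), each $z(y,\omega)$ is therefore constant on every chamber of regular points.

Now let $\omega$ be arbitrary, and let $\eta \in X_*(S)_\RR$ be a general direction. It determines a Borel subgroup of $H_\omega$. By \eqref{st:basic}(2), the value of $Z$ on the chamber containing $\omega + \varepsilon\eta$ is the set of $\lambda \in \Div_e$ whose semi-infinite orbit meets $Z(\omega)$. By \eqref{st:orbits} and the fact just recalled, this set is independent of $\eta$ and is a union of sets $\{\lambda \preceq \nu\}$ for the group $H_\omega$. Thus all chambers adjacent to $\omega$ give the same set, and so all chambers do. Moreover $\Delta$ is saturated with respect to the coroots of $H_\omega$, for \emph{every} $\omega$.

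It remains to realize a given simple sum $\beta$ as a coroot of some $H_\omega$ at $o$. A $\Gamma_e$-orbit of simple roots spans a diagram of type $A_1^n$ or $A_2^n$. Taking the orbit itself in the first case, and the sums of adjacent roots in the second, we get a $\Gamma_e$-orbit $\Psi$ of pairwise orthogonal roots with $\beta = \sum_{\gamma \in \Psi}\gamma^\vee$. The sum of the root spaces for $\Psi$ contains an eigenvector for $S \times \Gamma_e$. Its character is the restriction of some $\chi \in X$ that is nontrivial on $S$. Choose $\omega$ with $\chi(\omega) \in \ZZ$. Then $\DD_\omega'$ fixes the eigenvector, so the common restriction of the $\gamma \in \Psi$ to $T_e$ is a root of $H_\omega$. Its coroot is proportional to $\beta$, by invariance of the inner product. Since $\langle\gamma,\beta\rangle = 2$, it equals $\beta$.
\end{proof}

\begin{prop}\label{st:lambda}
We have $\{\, \bar\lambda \mid \lambda \in \Delta \,\} = \Lambda_e$.
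\end{prop}

\begin{proof}
Let $\omega$ be regular and put $\nu := z(y_\mu,\omega)$. Over $\OO_\Omega$, any point $\pi^\omega y$ is a composite of $d$ modifications at one point each. These are bounded by the $d$ dominant components of $\mu$ on the generic fiber, and hence also on the special fiber. The sum of the components for the points that reduce to $x \in \Xi$ is $\nu(x)$. Thus $\bar\nu = \bar\mu$, and every $\lambda \in \Delta$ satisfies $\lambda(x) \preceq \nu(x)$ for the group $H$. In particular $q(\nu_o - \lambda_o) \in Y_{\mathrm{sc}}$. Since $Y/Y_{\mathrm{sc}}$ has no $p$-torsion, $\nu_o - \lambda_o$ lies in $Y_{\mathrm{sc}}^{\Gamma_e}$, and it is a nonnegative combination of simple coroots. The same holds for each $W_0$-translate of $\lambda$. By \eqref{eq:sum}, we get $\bar\lambda \in \Lambda_e$.

This shows that $W_0\bar\mu \subset \Lambda_e$, so both sets in the statement are $W_0$-stable. It now suffices to reach a dominant $\kappa \in \Lambda_e$. Let $\bar\beta_i$ run through the distinct images of the simple sums in $Y_\Gamma$. They are linearly independent, and $\bar\mu - \kappa$ is a nonnegative integral combination of the $b\bar\beta_i$. Among the $\lambda \in \Delta$ for which
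\[
   \bar\lambda - \kappa = \sum_i m_i b\bar\beta_i \quad\text{with all } m_i \in \ZZ_{\geq 0},
\]
choose one with $\sum_i m_i$ minimal. Identify $Y_\Gamma \otimes \RR$ with $Y_\RR^\Gamma$ by averaging. If the $m_i$ are not all zero, then positivity of the inner product gives an $i$ with $m_i > 0$ and $(\bar\lambda - \kappa,\bar\beta_i) > 0$. As $\kappa$ is dominant, $(\bar\lambda,\bar\beta_i) > 0$. Hence $(\lambda_o,\beta) > 0$ for some $o$ and some simple sum $\beta$ with image $\bar\beta_i$. By \eqref{st:saturated} we can then lower $m_i$ by one, a contradiction. So $\bar\lambda = \kappa$.
\end{proof}

\subsection{Proof of the Main Theorem}
The group $X_{a\xi}$ has rank $1$ and contains $b\delta$. Hence $a\xi$ is regular and $Z(a\xi) = \Delta$. A point $\lambda \in \Delta$ is fixed by $S$, and its $\TT$-orbit is represented by the elements
\[
   \prod_{x \in \Xi/\Gamma} \Nm\bigl(\lambda(x)(v - cx)\bigr), \quad c \in k^\times,
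\]
where the cocharacter $\lambda(x)$ is evaluated at $v - cx$. This family extends over $c = 0$, where it takes the value $t_{\bar\lambda}$. Thus $t_{\bar\lambda}$ is the limit of $\lambda$ in the direction $-\xi$. By \eqref{st:basic}(2) and \eqref{st:lambda},
\[
   \Sigma_a^- = \{\, t_\lambda \mid \lambda \in \Lambda_e \,\}.
\]
Now let $\rho$ decrease from $a$ to $0$. By \eqref{st:fold}, the set $\Sigma_0^+$ consists exactly of the $e$-admissible elements. This proves the Iwahori case.

For a facet $\ff$ we have $M_\ff(L) = M(L)$, so the liftable points of $M_\ff(k)$ are the images of those of $M(k)$. They form a union of $\G_\ff(k[[u]])$-orbits, since $\G_\ff(\OO[[u]])$ acts on $M_\ff(\OO_L)$ and surjects onto that group. These orbits are the strata, indexed by double cosets for $W_\ff$. \qed

\section{Thresholds for surjectivity}\label{s:bounds}

\subsection{An explicit threshold}\label{ss:explicit}
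A total order on the positive affine roots is a \emph{reflection order} if any root that is a positive combination of two others lies between them. Lexicographic comparison of ratios of linear forms, with a common denominator positive on all positive roots, gives such an order. By Dyer \cite[Proposition 4.3]{Dy}, every Bruhat interval has a maximal chain whose successive reflections increase in a given reflection order.

\begin{prop}\label{st:explicit}
Let $\ff$ be a facet. Suppose that $x \in \ff$ and $h \in \ZZ_{>0}$ satisfy $h\alpha(x) \in \ZZ$ for all affine roots $\alpha$. If $e \geq dh$, then $M_\ff(\OO_L) \to M_\ff(k)$ is surjective.
\end{prop}

If the affine root system is irreducible, write $\delta = \sum_i m_i\alpha_i$ in terms of the simple affine roots. One may then take $h$ to be the sum of the $m_i$ for which $\alpha_i$ does not vanish on $\ff$. For split $G'$ at Iwahori level this is the Coxeter number.

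\begin{proof}
For a positive affine root $\alpha$, put $\rho(\alpha) := h\alpha(x)/\alpha(\xi)$. Choose a reflection order in which $\rho$ is nondecreasing. Since $x$ is rational and $\xi$ is generic, $\rho$ takes each nonzero value at most once, and it omits the value $h$.

Let $w \in \Adm(\mu)$. Among the translations $t \geq w$ attached to $W_0\bar\mu$, choose one whose translation vector $\nu$ minimizes $(\nu,\xi - x)$. Let $w = w_0 < \dots < w_l = t$ be the increasing chain, with $w_i = s_{\alpha_i}w_{i-1}$. We may assume that $l > 0$. Let $\alpha := \alpha_l$, with linear part $\dot\alpha$. As $s_\alpha t < t$, we have $\alpha(\xi) + \dot\alpha(\nu) < 0$. Hence $\dot\alpha(\nu) < 0$, and
\[
   \alpha\bigl((s_\alpha t)^{-1}\xi\bigr) = -\alpha(\xi) - \dot\alpha(\nu) > 0.
\]
The last inequality says that $s_\alpha t s_\alpha > s_\alpha t \geq w$. Now $s_\alpha t s_\alpha$ is the translation by $\nu - \dot\alpha(\nu)\dot\alpha^\vee$. The choice of $t$ therefore forces $\dot\alpha(\xi - x) \geq 0$, and so $\rho(\alpha) < h \leq a$.

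The steps with $\rho(\alpha_i) = 0$ come first in the chain, and their reflections lie in $W_\ff$. The remaining steps, with $n_i := h\alpha_i(x)$, show that some element of $W_\ff w$ is $e$-admissible. We conclude by the Main Theorem.
\end{proof}

\subsection{Short chains}
To obtain a threshold independent of $K$, we need chains whose length stays bounded as $\bar\mu$ grows.

\begin{lem}\label{st:short}
There is a constant $l_0$, depending only on $\wt W$, with the following property. For every translation $t$ and every $w \leq t$, there is a chain $w = w_0 < \dots < w_l = t$ with $w_i = s_{\alpha_i}w_{i-1}$ and $l \leq l_0$.
\end{lem}

\begin{proof}
We first show that $w$ arises from a reduced expression for $t$ by omitting boundedly many letters. Take translations $t_1,\dots,t_n$ in the affine Weyl group that generate the rays of a closed Weyl chamber containing $t$. Then $t = t_0\prod_i t_i^{N_i}$, where lengths add and $t_0$ has bounded length. So it suffices to treat $t = t_1^N$.

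Let $\nu$ be the translation vector of $t_1$. Choose a rational point $x$ of the base alcove such that the line $x + \RR\nu$ crosses one wall at a time. The crossing times are periodic with period $1$ and lie in $D^{-1}\ZZ$ for some integer $D$. Those in $[0,N]$ give a reduced expression for $t$. Omitting letters amounts to folding the path at the corresponding times. At each moment the folded path has a \emph{frame} $\sigma \in W_0$, namely the linear part of the product of the folds so far, and its velocity is $\sigma\nu$. A fold multiplies the frame on the right by a reflection that depends only on the time modulo $1$. The value of the subexpression is determined by the final frame and the endpoint $x + \sum_\sigma m_\sigma\sigma\nu$, where $m_\sigma$ is the total time spent in frame $\sigma$.

If there are enough folds, then many of them have the same time modulo $1$ and the same subsequent frame. These cut out many consecutive pieces of the path, any of which can be excised. Mark at most $\#W_0$ pieces so that every frame occurring in a piece occurs in a marked one. If at least $D^{\#W_0}$ pieces are unmarked, then by the pigeonhole principle some nonempty set of them spends an integral total time in each frame. Excise these, and restore the lost time in each frame by prolonging a remaining segment with that frame. The new folded path has the same length, endpoint, and final frame, and it has fewer folds. This gives the bound $l_0$.

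Among subexpressions with value $w$ and a given number $l \leq l_0$ of omissions, choose one for which the sum of the omitted positions is greatest. Let $s$ be an omitted letter, and let $w''$ be the product of the retained letters to its right. Then $sw'' > w''$, since otherwise the exchange condition would let us retain $s$ and omit a later letter. If $w'$ is the product of all letters to the left of $s$, then $w's > w'$, and hence $w'w'' < w'sw''$. Thus omitting the letters one by one from right to left gives the required chain.
\end{proof}

\subsection{A threshold independent of \texorpdfstring{$K$}{K}}

\begin{thm}\label{st:uniform}
There is a constant $e_0$, depending only on the root datum of $H$ with its $\Gamma$-action, such that $M_\ff(\OO_L) \to M_\ff(k)$ is surjective whenever $[L:E] \geq e_0$.
\end{thm}

\begin{proof}
It suffices to treat $M$. The $Q$-adic completion of $\OO_L[u]$ is the strictly Henselian ring $\OO_L[[u]]$. Hence every $y \in M(\OO_L)$ is represented by an element of $\G(\OO_L[[u]][1/Q])$. Let $A$ be the localization of $\OO_L[[u]]$ at the prime $(\pi)$; both $u$ and $Q$ are units in $A$. For $N \geq 1$, say that $y$ is \emph{$N$-close} to $w \in \wt W$ if it has a representative $g\dot w$, where $g \in \ul G(A)$ is congruent to $1$ modulo $\pi^N$, and $\dot w \in \ul G(\OO[u^{\pm1}])$ normalizes $\ul T$ and represents $w$. Such a $y$ reduces to $w$.

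For $\lambda \in W_0\bar\mu$, the point $t_\lambda$ is the reduction of a point of $M(\OO_E)$. Since $\G$ is smooth, that point is $[L:E]$-close to $t_\lambda$.

Fix a faithful representation of $H$ defined over $\ZZ$, of rank $m$. In it, each $x_\alpha(c)$ is a polynomial in $c$ of degree at most $m$, with coefficients in $\OO[v^{\pm1}]$. Suppose that $y$ is $(2m+1)n$-close to $w$, with representative $g\dot w$, and that $\alpha$ is positive with $s_\alpha w < w$. Put $c := \pi^{-n}$. We claim that $x_\alpha(c)y \in M(L)$ is $n$-close to $s_\alpha w$.

In $SL_2$ we have
\[
   x_\alpha(c) = x_{-\alpha}(c^{-1})\,\dot s_\alpha\,\alpha^\vee(c^{-1})\,x_{-\alpha}(c^{-1}).
\]
Since $w^{-1}(-\alpha)$ is positive, the element $g_1 := \dot w^{-1}\alpha^\vee(c^{-1})x_{-\alpha}(c^{-1})\dot w$ lies in $\G(L[u])$. Hence $x_\alpha(c)y$ is represented over $L$ by
\[
   x_\alpha(c)\,g\dot w\,g_1^{-1} = \bigl(x_\alpha(c)\,g\,x_\alpha(-c)\bigr)\,x_{-\alpha}(\pi^n) \cdot \dot s_\alpha\dot w.
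\]
The first two factors on the right lie in $\ul G(A)$ and are congruent to $1$ modulo $\pi^n$. The left side is defined over $\OO_L[[u]][1/(\pi Q)]$, and the intersection of this ring with $A$ is $\OO_L[[u]][1/Q]$. This proves the claim.

Applying the claim along the chains of \eqref{st:short}, we see that every $w \in \Adm(\mu)$ lifts if $[L:E] \geq e_0 := (2m+1)^{l_0}$. Then every point of $C_w(k)$ lifts, by \eqref{st:fold}.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Odd ramified unitary groups}
Let $p \neq 2$ and $K = F$, and let $G$ be the ramified group $GU_{2m+1}$ of \cite{Sm}, with $\mu$ minuscule and noncentral. Then $E/F$ is quadratic. So $e$ is even, $\Gamma_e$ is trivial, and $b = 1$. The labels of the affine diagram are $2,4,\dots,4$, with the label $2$ at the self-dual lattice. By \eqref{st:explicit}, at the level given by $I \subset \{0,\dots,m\}$ every point lifts once $[L:E] \geq 2\,\#I$. If $0 \in I$, then $[L:E] \geq 2\,\#I - 1$ suffices.

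Now let $m = 1$. The apartment is a line, with affine roots $\pm x + \frac12\ZZ$ and $\pm 2x + \frac12 + \ZZ$ and base alcove $(0,\frac14)$. The admissible set corresponds to the five alcoves between $-\frac12$ and $\frac34$. The two outer ones and the middle one come from $\Lambda_e$. For $L = E$, a step in a chain requires $\alpha(\xi) > \frac12$, and the only such root that can occur is $2x + \frac12$. Thus exactly one cell fails to lift over $\OO_E$, namely the affine line attached to $(\frac14,\frac12)$. For $L \neq E$ the root $\frac12 - x$ is allowed as well, and all points lift.

\subsection{Hilbert modular varieties}
Let $G' = GL_2$, let $K/F$ be arbitrary, and let $\mu$ be $(1,0)$ at every embedding, so that $E = F$. Identify the apartment with $\RR$, with walls at the integers and base alcove $(0,1)$. For $|i| \leq d$, let $[i]$ be the admissible element that carries the base alcove to $(i,i+1)$. It is a translation exactly when $i \equiv d \bmod 2$, and it comes from $\Lambda_e$ exactly when $i \equiv d \bmod 2b$.

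\begin{prop}\label{st:hilbert}
The cells of $M$ that lift over $\OO_L$ are:
\begin{itemize}
\item for $e = 1$, only $[\pm d]$;
\item for $e = 2$, the cells $[\pm d]$, $[0]$, and all $[i]$ with $i \not\equiv d \bmod 2$;
\item for $e = 3$, all cells, except $[0]$ when $d$ is even; and
\item for $e \geq 4$, all cells.
\end{itemize}
\end{prop}

\begin{proof}
A step down from $[i]$ with $i > 0$ is the reflection in a wall $j$ with $1 \leq j \leq i$. It has $\alpha(\xi) = j - \xi$ and leads to $[2j - i - 1]$. Steps from negative $i$ are the mirror images under $x \mapsto 1 - x$. Always $\alpha(\xi) < d$, so every integer $n_i$ in a chain is less than $e$. This settles $e = 1$.

Let $e = 2$. A step from $[d]$ is allowed when $j - \xi > d/2$, and these steps give all nontranslations with $i > 2\xi - 1$. The steps from $[-d]$ give the other nontranslations. A further step down would need a larger value of $\alpha(\xi)$, which is impossible because the new alcove lies between the base alcove and the wall just used. If $d$ is even, then $[0]$ comes from $\Lambda_2$.

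Let $e \geq 3$. The preceding steps remain allowed. For $d \geq 3$, reflect $[d]$ first in the wall $d$, with integer $2$, and then in a wall $j$ with $d + \xi < 2j \leq 2d - 2$, with integer $1$. This gives all translations with $0 < i < d$, and the negative ones follow by symmetry.

Only $[0]$ for even $d$ remains. If $e \geq 4$, take $\xi < \frac12$ and use the walls $d$ and $d/2$ with integers $3$ and $1$. If $e = 3$, then $[0]$ does not come from $\Lambda_3$, so a chain from $[0]$ has at least two steps. Put $h_i := \alpha_i(\xi) > d/3$. If the first two walls lie on opposite sides of $\xi$, then $w_2$ is a translation through $2h_1 + 2h_2 > d$, which is not admissible. If they lie on the same side, then $h_2 > 2h_1$, which forces $n_2 \geq 3$. Neither is possible.
\end{proof}

\begin{rk}
For $d = 2$ the exception can be seen directly. Write $Q = u^2 + q_1u + q_2$. Near the point $[0]$, the scheme $M$ is given by
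\[
   x_1x_4 = q_2, \qquad x_1 + x_4 - x_2x_3 = q_1.
\]
If $e = 3$ and all $x_i$ lie in the maximal ideal of $\OO_L$, then the first equation forces $\val(x_1 + x_4) = 1$, which contradicts the second.
\end{rk}

\end{document}
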